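\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\HH{\mathcal{H}}
\def\wt{\widetilde}
\def\St{{\rm St}}
\def\ind{\operatorname{ind}}
\def\e{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Sharp monotonicity of Steklov eigenvalues]{Sharp monotonicity of Steklov eigenvalues on graphs and its rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper, we compare the Steklov eigenvalues of a weighted graph with those of an arbitrary connected subgraph. The comparison holds after a shift of the index which is read off from rooted spanning forests, and this shift is optimal for every pair of graphs. For combs the shift vanishes, and we get a sharp quantitative form of the monotonicity of Yu-Yu [arXiv:2112.12885] under a weaker assumption. When the subgraph has connected interior, we determine exactly when monotonicity holds for all edge-weights. We also characterize equality in the theorem of Yu-Yu, both for a single index and for all indices at once.
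\end{abstract}
\maketitle

\section{Introduction}
The Steklov eigenvalues of a domain are the eigenvalues of the map that sends the boundary values of a harmonic function to its normal derivative. Their study on graphs goes back to Hua-Huang-Wang \cite{HHW} and Hassannezhad-Miclo \cite{HM}, and a basic question is how they change when the graph grows. He and Hua \cite{HH} proved that enlarging a tree cannot increase its first positive Steklov eigenvalue, and they described the case of equality. They also gave an example showing that this fails for general graphs.

We first fix the setting. Throughout, $(\wt G,\wt B,m,w)$ is a connected finite simple graph with boundary $\wt B\subset V(\wt G)$, positive vertex-measure $m$ and positive edge-weight $w$. Moreover, $G$ is a connected subgraph with the inherited weights and with its own boundary $B\subset V(G)$. We set $\Omega=V(G)\setminus B$ and assume that $n:=|B|\geq2$. The Steklov eigenvalues of $G$ are
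$$0=\sigma_1(G)<\sigma_2(G)\leq\cdots\leq\sigma_n(G),$$
and similarly for $\wt G$, with $\sigma_j(\wt G)=+\infty$ if $j>|\wt B|$. A graph is called \emph{combinatorial} if $m\equiv1$, $w\equiv1$ and its boundary is its set of leaves.

By a \emph{tooth} we mean a connected component of the graph obtained from $\wt G$ by deleting the edges of $G$. Every tooth contains a vertex of $G$. If each contains only one, then $\wt G$ is a \emph{comb} over $G$. In that case $\wt G_x$ is the tooth at $x\in V(G)$ and $\wt B_x=\wt B\cap V(\wt G_x)$. Yu and Yu answered two problems of \cite{HH} by the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{YY}}]\label{thm-YY}
If $\wt G$ is a comb over $G$ and $m(\wt B_x)\geq m_x$ for all $x\in B$, then $\sigma_i(\wt G)\leq\sigma_i(G)$ for $i=1,2,\cdots,n$.
\end{thm}

Later, Yu and Yu \cite{YY2} noted that the opposite inequality holds when $B\supset\wt B$, and Ai, Ji, Lian and Yang \cite{AJLY} showed that subdividing an edge does not increase any Steklov eigenvalue. For related surgery principles on quantum graphs, see \cite{BKKM}. To our knowledge, Theorem \ref{thm-YY} is still the most general upper bound for the Steklov eigenvalues of a graph by those of a subgraph. In this paper, we drop its first assumption, relax the second one to positivity, and strengthen the conclusion. We then show that the result is optimal.

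The distance from being a comb is measured as follows.
\begin{defn}
For $F\subset E(G)$, let $\wt G_F$ be obtained from $\wt G$ by deleting the edges in $E(G)\setminus F$, and let $\kappa(F)$ be its number of components. Call $F$ a \emph{$B$-forest} if each component of $(V(G),F)$ is a tree with exactly one vertex in $B$. The \emph{defect} of the pair $G\subset\wt G$ is
$$\nu=n-\min\{\kappa(F)\ |\ F\mbox{ is a $B$-forest}\}.$$
\end{defn}
The defect is nonnegative, does not depend on the weights, and vanishes for combs. By counting edges, it is at most the difference of the first Betti numbers of $\wt G$ and $G$. It can be much smaller: if any number of edges are added between vertices on $a$ arms of a star, then $\nu\leq a$.

Next, we attach two numbers to each tooth that meets $B$. We use the same letter for a tooth and for its set of vertices.
\begin{defn}
Let $\T$ be the set of teeth meeting $B$. For $C\in\T$, put $m_C=m(B\cap C)$ and $\wt m_C=m(\wt B\cap C)$. Suppose that
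\begin{equation}\label{eq-H}
\wt m_C>0\quad\mbox{for all }C\in\T.
\end{equation}
\begin{enumerate}
\item The \emph{ratio} of $C$ is $\rho_C=\wt m_C/m_C$.
\item Let $\psi_C\in\R^{C}$ vanish on $C\cap V(G)$ and satisfy $-\Delta_C\psi_C=\mathbf 1_{\wt B}$ on $C\setminus V(G)$. The \emph{depth} $\tau_C\geq0$ of $C$ is the $m$-average of $\psi_C$ over $\wt B\cap C$.
\item For $\ell\in\R^\T$, let $\Theta_1(\ell)\leq\cdots\leq\Theta_{|\T|-1}(\ell)$ be the roots of
\begin{equation}\label{eq-P}
\sum_{C\in\T}\wt m_C\prod_{C'\neq C}(t-\ell_{C'}).
\end{equation}
\end{enumerate}
\end{defn}
For instance, a pendant path of length $l$ in a combinatorial graph has depth $l$. The number $\Theta_k(\ell)$ is real and lies between the $k^{\rm th}$ and the $(k+1)^{\rm th}$ smallest entries of $\ell$ (see Lemma \ref{lem-theta}). Our main result is the following.

\begin{thm}\label{thm-main}
Let $G$ be any connected subgraph of $\wt G$ such that \eqref{eq-H} holds. Then, for $\nu+2\leq i\leq n$,
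\begin{equation}\label{eq-main}
\frac1{\sigma_{i-\nu}(\wt G)}\geq\frac{\Theta_1(\rho)}{\sigma_i(G)}+\Theta_1(\tau).
\end{equation}
More generally, for $k=1,2,\cdots,i-\nu-1$,
\begin{equation}\label{eq-main-k}
\frac1{\sigma_{i-\nu-k+1}(\wt G)}\geq\Theta_k\left(\frac{\rho}{\sigma_i(G)}+\tau\right)\geq\frac{\Theta_k(\rho)}{\sigma_i(G)}+\Theta_1(\tau).
\end{equation}
\end{thm}
Under the assumptions of Theorem \ref{thm-YY} we have $\nu=0$, $\Theta_1(\rho)\geq1$ and $\Theta_1(\tau)\geq0$, so \eqref{eq-main} contains that theorem.

The second result says that Theorem \ref{thm-main} is sharp in three ways. We say that $G$ has \emph{connected interior} if $\Omega$ induces a connected subgraph of $G$ and each vertex of $B$ has a neighbor in $\Omega$. This is the case for every connected combinatorial graph with at least three vertices. Below, suprema are taken over all edge-weights on $\wt G$, with $m$ fixed.

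\begin{thm}\label{thm-sharp}
\begin{enumerate}
\item For every pair $G\subset\wt G$, if $2\leq i\leq n$ and $j>\max\{1,i-\nu\}$, then
$$\sup_w\frac{\sigma_j(\wt G)}{\sigma_i(G)}=+\infty.$$
\item If $G$ has connected interior, $\nu=0$ and \eqref{eq-H} holds, then
$$\sup_w\frac{\sigma_2(\wt G)}{\sigma_{k+1}(G)}=\frac1{\Theta_k(\rho)}\quad\mbox{for }k=1,2,\cdots,n-1.$$
\item For arbitrarily prescribed positive values of $m_C,\wt m_C,\tau_C$ and $\sigma_n(G)$, there is a comb for which the first inequality of \eqref{eq-main-k} is an equality for $i=n$ and all $k$.
\end{enumerate}
\end{thm}

In particular, suppose that $\wt m_C\geq m_C$ for all $C\in\T$, and let $2\leq i\leq n$ and $j\geq2$. Then $\sigma_j(\wt G)\leq\sigma_i(G)$ holds for all edge-weights if and only if $j\leq i-\nu$. With no assumption on the measure, we obtain the exact range of validity of the conclusion of Theorem \ref{thm-YY}.

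\begin{cor}\label{cor-iff}
If $G$ has connected interior, then the following are equivalent:
\begin{enumerate}
\item $\sigma_i(\wt G)\leq\sigma_i(G)$ for $i=1,2,\cdots,n$ and all edge-weights;
\item $\sigma_2(\wt G)\leq\sigma_2(G)$ for all edge-weights;
\item $\nu=0$, \eqref{eq-H} holds, and either $\wt m_C\geq m_C$ for all $C\in\T$, or there is $C_0\in\T$ such that $\wt m_C>m_C$ for all $C\neq C_0$ and
\begin{equation}\label{eq-deficit}
\frac1{\wt m_{C_0}}-\frac1{m_{C_0}}\leq\Bigg(\sum_{C\neq C_0}\frac{m_C\wt m_C}{\wt m_C-m_C}\Bigg)^{-1}.
\end{equation}
\end{enumerate}
\end{cor}
So one boundary vertex may lose measure, but two may not. For combinatorial graphs, He and Hua asked whether monotonicity holds when the inclusion induces an isomorphism of fundamental groups, and this was confirmed in \cite{YY}. The next corollary gives the topological condition that is both necessary and sufficient.

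\begin{cor}\label{cor-comb}
Let $G\subset\wt G$ be connected combinatorial graphs with $|V(G)|\geq3$, and fix $i$ with $2\leq i\leq n$. Then $\sigma_i(\wt G)\leq\sigma_i(G)$ holds for this pair and all its subdivisions if and only if $\nu=0$ and each tooth containing a leaf of $G$ contains a leaf of $\wt G$.
\end{cor}

In the second part of the paper, we study equality in Theorem \ref{thm-YY}. For a single index, the results in \cite{HH,YY} concern only $i=2$. We treat every index by turning the inequality into an identity. Let $N_G(\sigma)$ be the number of Steklov eigenvalues of $G$ less than $\sigma$, and for a comb $\wt G$ let
$$A=\{x\in V(G)\ |\ \wt B_x\neq B\cap\{x\}\}.$$
Given $\sigma>0$, let $H$ and $H_x$ be the symmetric matrices of the forms
$$\E_G(f)-\sigma\|f\|_B^2\quad\mbox{and}\quad\E_{\wt G_x}(u)-\sigma\|u\|_{\wt B_x}^2+\sigma\|u\|^2_{B\cap\{x\}}$$
on $\R^{V(G)}$ and $\R^{V(\wt G_x)}$, where $\E$ is the Dirichlet energy (see Section \ref{sec-pre} for the notation). Let $X$ be the space of those $\xi\in\R^A$ for which the equations
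$$Hf=\sum_{x\in A}\xi_x\delta_x,\qquad H_xu_x=\xi_x\delta_x\quad(x\in A)$$
are all solvable, and put $\Gamma(\xi)=\sum_{x\in A}\xi_x(f(x)+u_x(x))$. This quadratic form on $X$ does not depend on the choice of solutions, because the matrices are symmetric.

\begin{thm}\label{thm-index}
Under the assumptions of Theorem \ref{thm-YY}, for any $\sigma>0$,
\begin{equation}\label{eq-index}
N_{\wt G}(\sigma)-N_G(\sigma)=\sum_{x\in A}(\ind_-H_x-1)+(|A|-\dim X)+\ind_+\Gamma,
\end{equation}
and each summand on the right is nonnegative. For $2\leq i\leq n$, we have $\sigma_i(\wt G)=\sigma_i(G)$ if and only if the right hand side at $\sigma=\sigma_i(G)$ is at most the number of $j<i$ with $\sigma_j(G)=\sigma_i(G)$.
\end{thm}

Finally, we consider equality for all indices. As in \cite{YY}, let $Z\subset\Omega$ be the set of common zeros of the harmonic functions on $G$ with mean zero on $B$. Yu and Yu proved that conditions (1) and (2) below are necessary \cite[Theorems 1.2 and 1.3]{YY}. They suspected that the converse of their Theorem 1.3 is false, and they left open the problem of finding a satisfactory necessary and sufficient condition. The missing condition is (3).

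\begin{thm}\label{thm-all}
Under the assumptions of Theorem \ref{thm-YY}, let $\sigma=\sigma_n(G)$. Then $\sigma_i(\wt G)=\sigma_i(G)$ for $i=1,2,\cdots,n$ if and only if
\begin{enumerate}
\item $A\subset Z$;
\item $\lambda_1(\wt G_z,\wt B_z\setminus\{z\},\{z\})\geq\sigma$ for all $z\in A$;
\item the matrix
\begin{equation}\label{eq-matrix}
\left(\frac{\delta_{yz}}{M_z}+\frac1{m(B)}-\sigma g(y,z)\right)_{y,z\in A}
\end{equation}
is positive semidefinite.
\end{enumerate}
Here $g$ is the Green function of $G$ with zero values on $B$, and
$$M_z=\sup\left\{\|u\|_{\wt B_z}^2-\sigma^{-1}\E_{\wt G_z}(u)\ \Big|\ u\in\R^{V(\wt G_z)},\ u(z)=1\right\}\in(0,+\infty].$$
\end{thm}
Example \ref{exa-star} shows that (3) does not follow from (1) and (2), even for combinatorial trees.

The paper is arranged as follows. Section \ref{sec-pre} contains the notation and some linear algebra. In Section \ref{sec-mono}, we prove Theorems \ref{thm-main} and \ref{thm-sharp} and the two corollaries. Theorems \ref{thm-index} and \ref{thm-all} are proved in Section \ref{sec-rigid}, and Section \ref{sec-app} specializes the results to trees.

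\section{Preliminaries}\label{sec-pre}
In this section, we collect the notation and three standard lemmas. For $u,v\in\R^{V(G)}$ and $S\subset V(G)$, write
$$\E_G(u,v)=\sum_{\{x,y\}\in E(G)}(u(x)-u(y))(v(x)-v(y))w_{xy},$$
$\E_G(u)=\E_G(u,u)$, $\langle u,v\rangle_S=\sum_{x\in S}u(x)v(x)m_x$ and $\|u\|_S^2=\langle u,u\rangle_S$. The Laplacian is $\Delta_Gu(x)=\frac1{m_x}\sum_{y\sim x}(u(y)-u(x))w_{xy}$. We denote the indicator function of $x$ by $\delta_x$ and the Euclidean inner product by a dot. The numbers of positive and negative squares of a quadratic form or a symmetric matrix are denoted by $\ind_+$ and $\ind_-$.

A function is \emph{harmonic} if $\Delta_Gu=0$ on $\Omega$. The harmonic functions form an $n$-dimensional space $\HH$, and $\R^{V(G)}$ is the $\E_G$-orthogonal direct sum of $\HH$ and the space of functions vanishing on $B$. The Steklov eigenvalues and eigenfunctions are those of the form $\E_G$ on $\HH$ with respect to $\|\cdot\|_B^2$. For $z\in\Omega$, the Green function $g(\cdot,z)$ vanishes on $B$ and satisfies $\E_G(g(\cdot,z),v)=v(z)$ whenever $v|_B=0$. The number $\lambda_1(G,B,\{z\})$ is the infimum of $\E_G(u)/\|u\|_B^2$ over all $u$ with $u(z)=0$ and $u|_B\not\equiv0$; it is $+\infty$ if the boundary is empty. The same notation is used for all other graphs.

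\begin{lem}\label{lem-minmax}
The following hold on any connected weighted finite graph $G$ with nonempty boundary $B$.
\begin{enumerate}
\item If $\E_G(u)\leq\lambda\|u\|_B^2$ on a subspace of $\R^{V(G)}$ of dimension at least $j$, then $\sigma_j(G)\leq\lambda$.
\item $N_G(\sigma)=\ind_-(\E_G-\sigma\|\cdot\|_B^2)$, where the form is taken on $\R^{V(G)}$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), an element of the subspace that vanishes on $B$ has zero energy, so it is zero. Thus the projection to $\HH$ is injective on the subspace. It keeps boundary values and does not increase energy, so the min-max principle applies. For (2), the form splits along the direct sum above and is positive definite on the second summand.
\end{proof}

The next lemma describes the compression of a diagonal matrix to a hyperplane (see \cite{Go}). Let
$$Y=\Big\{q\in\R^\T\ \Big|\ \sum_{C\in\T}\wt m_Cq_C=0\Big\},$$
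equipped with the inner product $\sum_C\wt m_Cq_Cq'_C$.
\begin{lem}\label{lem-theta}
The numbers $\Theta_k(\ell)$ are the eigenvalues of the form $\sum_C\wt m_C\ell_Cq_C^2$ on $Y$. They interlace the entries of $\ell$, and
$$\Theta_k(t\ell+\ell')\geq t\Theta_k(\ell)+\Theta_1(\ell')\quad\mbox{for }t>0.$$
\end{lem}
\begin{proof}
In the coordinates $\sqrt{\wt m_C}\,q_C$, the form is the compression of $L={\rm diag}(\ell)$ to $e^\perp$, where $e$ is the unit vector proportional to $(\sqrt{\wt m_C})_C$. Its characteristic polynomial is the cofactor $e\cdot{\rm adj}(tI-L)e$, which is a positive multiple of \eqref{eq-P}. The remaining statements are the inequalities of Cauchy and Weyl.
\end{proof}

We also need the index of a restricted quadratic form. Formulas of this kind are well known; see Maddocks \cite{Ma}, and see \cite{BCLS} for related index formulas for spectral shifts. We include a proof that allows all degenerate cases.
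\begin{lem}\label{lem-inertia}
Let $Q$ be a symmetric $N\times N$ matrix and let $T:\R^N\to\R^a$ be linear and onto. Let $X_0$ be the space of $\xi\in\R^a$ for which $Qv=T^t\xi$ has a solution $v$, and put $\Gamma_0(\xi)=\xi\cdot Tv$. Then
$$\ind_-(Q|_{\ker T})+a=\ind_-Q+(a-\dim X_0)+\ind_+\Gamma_0.$$
\end{lem}
\begin{proof}
For any quadratic form $P$ and linear map $S$, the form $P(v)+2\eta\cdot Sv$ in the variables $(v,\eta)$ has negative index
\begin{equation}\label{eq-border}
{\rm rank}\,S+\ind_-(P|_{\ker S}).
\end{equation}
Indeed, we may assume that $S$ is onto and use $v_0\in\ker S$ and $y=Sv$ as coordinates for $v$. Then $P(v)=P(v_0)+2y\cdot\Phi v$ with $\Phi$ linear, and the substitution $\eta'=\eta+\Phi v$ turns the form into $P(v_0)+2y\cdot\eta'$.

Let $K(v,\xi)=v\cdot Qv+2\xi\cdot Tv$. By \eqref{eq-border}, $\ind_-K=a+\ind_-(Q|_{\ker T})$. On the other hand, let $\Pi$ be the orthogonal projection to $\ker Q$, and let $Q^+$ be the pseudo-inverse of $Q$. With $v_2=\Pi v$ and $v_1=v-v_2+Q^+T^t\xi$, we have
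$$K=v_1\cdot Qv_1-\xi\cdot TQ^+T^t\xi+2v_2\cdot\Pi T^t\xi.$$
Here $v_1\in{\rm ran}\,Q$, $v_2\in\ker Q$ and $\xi$ are independent variables, and the kernel of $\Pi T^t$ is $X_0$. Applying \eqref{eq-border} to the last two terms gives $\ind_-K=\ind_-Q+(a-\dim X_0)+\ind_+\Gamma_0$.
\end{proof}

\section{Monotonicity of Steklov eigenvalues and its sharpness}\label{sec-mono}
In this section, we prove Theorems \ref{thm-main} and \ref{thm-sharp} and their corollaries. The proof in \cite{YY} extends functions on $G$ by constants along the teeth. For a general subgraph this is possible only on a subspace, and the first step is to bound its codimension. The Cauchy-Binet argument used for this is modeled on the matrix-tree theorem (see \cite{Ch} for the version with rooted forests).

\begin{lem}\label{lem-forest}
Let $\HH_0$ be the space of $f\in\HH$ that are constant on $C\cap V(G)$ for every tooth $C$. Then the codimension of $\HH_0$ in $\HH$ is at most $\nu$.
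\end{lem}
\begin{proof}
Let $r$ be the codimension. Choose $r$ functionals of the form $f\mapsto f(y)-f(z)$, with $y,z\in V(G)$ in a common tooth, that are independent on $\HH$. The evaluations at the vertices of $B$ span $\HH^*$. So we can complete these functionals to a basis of $\HH^*$ by the evaluations at the vertices of a set $B'\subset B$ with $|B'|=n-r$. Let $T$ be the $n\times|V(G)|$ matrix whose rows are these $n$ functionals.

Let $D$ be a signed edge-vertex incidence matrix of $G$, let $D_\Omega$ consist of its columns indexed by $\Omega$, and let $W={\rm diag}(w_e)_{e\in E(G)}$. Since $\HH=\ker(D_\Omega^tWD)$, the square matrix
$$\begin{pmatrix}D_\Omega^tWD\\T\end{pmatrix}=\begin{pmatrix}D_\Omega^tW&0\\0&I_n\end{pmatrix}\begin{pmatrix}D\\T\end{pmatrix}$$
is invertible. By the Cauchy-Binet formula, some set of $|V(G)|$ inner indices gives a nonzero minor in both factors. This set contains the last $n$ indices, since otherwise the first minor has a zero row. Hence there is $F\subset E(G)$ with $|F|=|\Omega|$ such that
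$$D_{F,\Omega}\quad\mbox{and}\quad\begin{pmatrix}D_F\\T\end{pmatrix}$$
are both invertible, where the subscript $F$ selects rows.

Every component of $(V(G),F)$ meets $B$, for otherwise its indicator function would lie in the kernel of the first matrix. So there are at most $n$ components. As $|F|=|V(G)|-n$, there are exactly $n$ components and they are trees. Thus $F$ is a $B$-forest. Next, every component of $\wt G_F$ meets $B'$, for otherwise its indicator function, restricted to $V(G)$, would be a nonzero vector in the kernel of the second matrix. Therefore $n-\nu\leq\kappa(F)\leq|B'|=n-r$.
\end{proof}

The second step is to correct the constant extension by suitable multiples of the torsion functions $\psi_C$.
\begin{proof}[Proof of Theorem \ref{thm-main}]
For a $B$-forest $F$, each component of $\wt G_F$ contains a tooth in $\T$. So $n-\nu\leq|\T|$, which gives $k\leq|\T|-1$, and $\Theta_k$ is defined. By Lemma \ref{lem-theta}, it suffices to prove the first inequality of \eqref{eq-main-k}. Put
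$$s=\sigma_i(G),\qquad\ell=\rho/s+\tau,\qquad\theta=\Theta_k(\ell)>0.$$

Let $U$ be the intersection of $\HH_0$ with the span of the first $i$ Steklov eigenfunctions of $G$. By Lemma \ref{lem-forest}, $\dim U\geq i-\nu$. For $f\in U$, let $c$ be the $m$-average of $f$ over $B$, let $a_C$ be the value of $f$ on $C\cap V(G)$, and put
$$q_C=\frac{s(a_C-c)}{\rho_C}\quad\mbox{for }C\in\T.$$
Then $q$ depends linearly on $f$, and $q\in Y$ because $\sum_{C\in\T}m_C(a_C-c)=0$. Moreover,
\begin{equation}\label{eq-base}
\E_G(f)\leq s\|f-c\|_B^2=\sum_{C\in\T}\wt m_C\frac{\rho_C}{s}q_C^2.
\end{equation}
We now require $q$ to be orthogonal to the first $k-1$ eigenvectors of the form in Lemma \ref{lem-theta}. This defines a subspace $U'\subset U$ of dimension at least $i-\nu-k+1$, on which
\begin{equation}\label{eq-S}
S:=\sum_{C\in\T}\wt m_C\ell_Cq_C^2\geq\theta\sum_{C\in\T}\wt m_Cq_C^2.
\end{equation}

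For $f\in U'$, define $u\in\R^{V(\wt G)}$ by $u=a_C+q_C\psi_C$ on each $C\in\T$, and by $u=a_C$ on each other tooth $C$. Since $u|_{V(G)}=f$, the linear map $f\mapsto u$ is injective. Summation by parts gives $\E_C(\psi_C)=\langle\psi_C,1\rangle_{\wt B\cap C}=\wt m_C\tau_C$. So, by \eqref{eq-base},
$$\E_{\wt G}(u)=\E_G(f)+\sum_{C\in\T}\wt m_C\tau_Cq_C^2\leq S.$$
The average of $u$ over $\wt B\cap C$ is $a_C+\tau_Cq_C=c+\ell_Cq_C$. Using $q\in Y$, the Cauchy-Schwarz inequality and \eqref{eq-S}, we get
$$S=\sum_{C\in\T}q_C\langle u,1\rangle_{\wt B\cap C}\leq\Big(\sum_{C\in\T}\wt m_Cq_C^2\Big)^{1/2}\|u\|_{\wt B}\leq(S/\theta)^{1/2}\|u\|_{\wt B}.$$
Hence $\E_{\wt G}(u)\leq S\leq\theta^{-1}\|u\|_{\wt B}^2$, and Lemma \ref{lem-minmax} gives $\sigma_{i-\nu-k+1}(\wt G)\leq\theta^{-1}$.
\end{proof}

For the sharpness, we need two more lemmas.
\begin{lem}\label{lem-degenerate}
Let $F\subset E(G)$. Suppose that at least $i$ components of $(V(G),F)$ meet $B$, and that fewer than $j$ components of $\wt G_F$ meet $\wt B$. Give the weight $\e$ to the edges in $E(G)\setminus F$ and the weight $1$ to all other edges. Then, as $\e\to0$, $\sigma_i(G)$ tends to $0$ while $\sigma_j(\wt G)$ stays bounded away from $0$.
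\end{lem}
\begin{proof}
On the span of the indicator functions of $i$ components meeting $B$, we have $\E_G(f)\leq O(\e)\|f\|_B^2$. This proves the first claim. For the second, we may assume that $j\leq|\wt B|$. The span of the first $j$ eigenfunctions of $\wt G$ contains some $u\neq0$ with $\langle u,1\rangle_{\wt B\cap K}=0$ for every component $K$ of $\wt G_F$. Each $K$ is connected and its weights do not depend on $\e$. So there is $c_0>0$, independent of $\e$, with
$$\sigma_j(\wt G)\|u\|_{\wt B}^2\geq\E_{\wt G}(u)\geq\sum_K\E_K(u)\geq c_0\|u\|_{\wt B}^2.$$
This proves the second claim.
\end{proof}

When $G$ has connected interior, we fix for each $x\in B$ an edge $e_x$ of $G$ from $x$ to $\Omega$, and we denote the tooth containing $x$ by $C_x$.
\begin{lem}\label{lem-connected}
Suppose that $G$ has connected interior and $\nu=0$. Then $C_x\cap V(G)=\{x\}$ for all $x\in B$. If moreover \eqref{eq-H} fails, then for each $i$ with $2\leq i\leq n$, some $F$ satisfies the assumptions of Lemma \ref{lem-degenerate} with $j=i$.
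\end{lem}
\begin{proof}
Take $y\in B\setminus\{x\}$. A spanning tree of $\Omega$ together with $e_y$ is a $B$-forest that has $\{x\}$ as one of its trees. Since $\nu=0$, no tooth meets two of its trees. This gives the first claim.

Now suppose that $C_x\cap\wt B=\emptyset$. Choose $B_1\subset B$ with $x\in B_1$ and $|B_1|=i-1$. Let $F$ consist of the edges of $G$ inside $\Omega$ and the edges $e_y$ with $y\in B\setminus B_1$. Then $(V(G),F)$ has $i$ components, all meeting $B$. The graph $\wt G_F$ has at most $i$ components, and one of them is $C_x$, which misses $\wt B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(1) Start with a $B$-forest $F$ such that $\kappa(F)=n-\nu$. As long as $\wt G_F$ is disconnected, some edge of $G$ joins two of its components. Adding this edge to $F$ lowers both $\kappa(F)$ and the number of components of $(V(G),F)$ by one. Stop after $n-i$ steps, or earlier if $\wt G_F$ is connected. Then $(V(G),F)$ has at least $i$ components, all meeting $B$, and $\kappa(F)=\max\{1,i-\nu\}<j$. Now apply Lemma \ref{lem-degenerate}.

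(2) The upper bound is \eqref{eq-main-k} with $i=k+1$. For the lower bound, we identify $\T$ with $B$ by Lemma \ref{lem-connected}. Give the weight $\wt m_x$ to $e_x$, the weight $\e$ to the other edges of $G$ meeting $B$, and the weight $1/\e$ to all remaining edges of $\wt G$. We will show that
\begin{equation}\label{eq-limits}
\limsup_{\e\to0}\sigma_{k+1}(G)\leq\Theta_k(\rho)\quad\mbox{and}\quad\liminf_{\e\to0}\sigma_2(\wt G)\geq1.
\end{equation}

Let $c\in\R$, and let $q\in Y$ lie in the span of the first $k$ eigenvectors of the form $\sum_x\wt m_x\rho_xq_x^2$. Put $f=c$ on $\Omega$ and $f(x)=c+q_x$ for $x\in B$. These functions form a space of dimension $k+1$, independent of $\e$, on which $\|\cdot\|_B$ is a norm. By the Cauchy-Schwarz inequality,
\begin{align*}
\Big(\sum_{x\in B}\wt m_xq_x^2\Big)^2=\Big(\sum_{x\in B}\wt m_xq_xf(x)\Big)^2&\leq\|f\|_B^2\sum_{x\in B}\wt m_x\rho_xq_x^2\\
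&\leq\Theta_k(\rho)\|f\|_B^2\sum_{x\in B}\wt m_xq_x^2.
\end{align*}
Thus $\E_G(f)=\sum_x\wt m_xq_x^2+O(\e)\|f\|_B^2\leq(\Theta_k(\rho)+O(\e))\|f\|_B^2$. This gives the first half of \eqref{eq-limits}.

Next, take any sequence $\e\to0$ along which $\sigma_2(\wt G)$ has a finite limit $\lambda$. Let $u_\e$ be corresponding eigenfunctions with $\|u_\e\|_{\wt B}=1$. The edges $e_x$ and the edges of weight $1/\e$ form a connected spanning subgraph of $\wt G$, so the $u_\e$ are bounded. A subsequence converges to some $u$ with $\|u\|_{\wt B}=1$ and $\langle u,1\rangle_{\wt B}=0$, and $u$ is constant along the edges of weight $1/\e$. Hence $u$ equals a constant $a_x$ on each $C_x$, and a single constant $a$ on the rest of $\wt G$. Keeping only the energy of the edges $e_x$, we obtain
$$\lambda\geq\sum_{x\in B}\wt m_x(a_x-a)^2=\|u-a\|_{\wt B}^2\geq1.$$

(3) Let $s$ be the prescribed value of $\sigma_n(G)$. Let $G$ consist of an interior vertex $o$ joined to each $x\in B$ by an edge of weight $sm_x$. Then $\sigma_2(G)=\cdots=\sigma_n(G)=s$. Join each $x\in B$ by an edge of weight $\wt m_x/\tau_x$ to a new vertex $x'$ of measure $\wt m_x$, and let $\wt B$ be the set of new vertices. The tooth at $x$ has depth $\tau_x$, and the path $o\sim x\sim x'$ has resistance $\ell_x/\wt m_x$, where $\ell=\rho/s+\tau$.

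An eigenvector $q\in Y$ for $\theta=\Theta_k(\ell)$ satisfies $c+\ell_xq_x=\theta q_x$ for all $x$, with some constant $c$. Put $u(o)=c$, $u(x)=c+\rho_xq_x/s$ and $u(x')=\theta q_x$. Both edges of the path through $x$ carry the current $\wt m_xq_x$, and these currents sum to zero. So $u$ is harmonic and $-\Delta_{\wt G}u(x')=q_x=\theta^{-1}u(x')$. Hence the $n-1$ positive Steklov eigenvalues of $\wt G$ are the numbers $1/\Theta_k(\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-iff}]
We first show that, under \eqref{eq-H}, the alternative in (3) is equivalent to $\Theta_1(\rho)\geq1$. Put $\beta_C=1/m_C-1/\wt m_C$. By Lemma \ref{lem-theta} with $\eta_C=\wt m_Cq_C$, we have $\Theta_1(\rho)\geq1$ if and only if
\begin{equation}\label{eq-beta}
\sum_C\beta_C\eta_C^2\geq0\quad\mbox{whenever }\sum_C\eta_C=0.
\end{equation}
This holds if all $\beta_C\geq0$. If $\beta_{C_0}<0$, then vectors with two nonzero entries show that \eqref{eq-beta} requires $\beta_C>0$ for all $C\neq C_0$. In that case, the minimum of the sum subject to $\eta_{C_0}=1$ is $\beta_{C_0}+(\sum_{C\neq C_0}\beta_C^{-1})^{-1}$. So \eqref{eq-beta} becomes \eqref{eq-deficit}.

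Now (3) implies (1) by Theorem \ref{thm-main}, and (1) implies (2). Assume (2). Then $\nu=0$ by Theorem \ref{thm-sharp}(1), and \eqref{eq-H} holds by Lemmas \ref{lem-connected} and \ref{lem-degenerate}. Finally, $\Theta_1(\rho)\geq1$ by Theorem \ref{thm-sharp}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-comb}]
Subdividing an edge into $N$ edges keeps the leaves, and it has the same effect on the Steklov spectra as giving that edge the weight $1/N$. If $\nu=0$ and \eqref{eq-H} holds, then $\wt m_C\geq1=m_C$ for $C\in\T$ by Lemma \ref{lem-connected}, and Theorem \ref{thm-main} applies. Otherwise, the proof of Theorem \ref{thm-sharp}(1) or Lemma \ref{lem-connected} provides a set $F$ as in Lemma \ref{lem-degenerate} with $j=i$. The inequality then fails for $\e=1/N$ with $N$ large.
\end{proof}

\begin{rem}
The shift $\nu$ is optimal for every pair. For a given pair, however, we have identified the best multiplicative constant only when $\nu=0$ and $G$ has connected interior.
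\end{rem}

\section{Rigidity for eigenvalues of any index}\label{sec-rigid}
In this section, $\wt G$ is a comb over $G$ with $m(\wt B_x)\geq m_x$ for all $x\in B$.

\begin{proof}[Proof of Theorem \ref{thm-index}]
For $u\in\R^{V(\wt G)}$ with restrictions $f$ to $G$ and $u_x$ to $\wt G_x$, we have
$$\E_{\wt G}(u)-\sigma\|u\|_{\wt B}^2=f\cdot Hf+\sum_{x\in V(G)}u_x\cdot H_xu_x.$$
If $x\notin A$, then $u_x\cdot H_xu_x=\E_{\wt G_x}(u_x)$. This is a positive definite form in the variables $u(y)-u(x)$, $y\in V(\wt G_x)\setminus\{x\}$, which occur in no other term. So it does not contribute to the negative index. By Lemma \ref{lem-minmax}, $N_G(\sigma)=\ind_-H$ and $N_{\wt G}(\sigma)=\ind_-(Q|_{\ker T})$, where
$$Q=H\oplus\bigoplus_{x\in A}H_x,\qquad T\big(f,(u_x)_{x\in A}\big)=\big(f(x)-u_x(x)\big)_{x\in A}.$$
For these $Q$ and $T$, the space and the form in Lemma \ref{lem-inertia} are $X$ and $\Gamma$. This proves \eqref{eq-index}.

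For $x\in A$, the constant function $\mathbf1$ on $\wt G_x$ satisfies
$$\mathbf1\cdot H_x\mathbf1=-\sigma\big(m(\wt B_x)-m(B\cap\{x\})\big)\leq0,$$
while $H_x\mathbf1\neq0$ because $\wt B_x\neq B\cap\{x\}$. So $H_x$ is not positive semidefinite, that is,
\begin{equation}\label{eq-ind-one}
\ind_-H_x\geq1.
\end{equation}
Hence every summand in \eqref{eq-index} is nonnegative.

Finally, let $\sigma=\sigma_i(G)$. Since $\sigma_i(\wt G)\leq\sigma$, equality holds if and only if $N_{\wt G}(\sigma)\leq i-1$. It remains to note that $i-1-N_G(\sigma)$ is the number of $j<i$ with $\sigma_j(G)=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
By \cite[Theorems 1.2 and 1.3]{YY}, equality for all $i$ implies (1) and (2). So we assume (1) and (2), and we show that equality for all $i$ is then equivalent to (3).

By (1), an eigenfunction of $G$ with positive eigenvalue vanishes on $A$. Its extension by constants along the teeth is therefore an eigenfunction of $\wt G$ with the same eigenvalue. So the spectrum of $G$ is contained in that of $\wt G$, with multiplicities, and equality for all $i$ is equivalent to $N_{\wt G}(\sigma)=N_G(\sigma)$. We now compute the terms of \eqref{eq-index}.

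Let $z\in A$. By (2), $H_z$ is nonnegative on the functions vanishing at $z$. Apply Lemma \ref{lem-inertia} to $H_z$ and the evaluation at $z$. Its left hand side equals $1$. So, by \eqref{eq-ind-one}, we have $\ind_-H_z=1$, the equation $H_zv=\delta_z$ has a solution $v$, and $\gamma_z:=v(z)\leq0$. We claim that
\begin{equation}\label{eq-gamma}
\gamma_z=-\frac1{\sigma M_z}.
\end{equation}
By definition, $-\sigma M_z$ is the infimum of $u\cdot H_zu$ on the affine space $\{u(z)=1\}$, where this function is convex by (2). If $\gamma_z<0$, then $v/\gamma_z$ is a critical point, so the infimum is $1/\gamma_z$. If $\gamma_z=0$, then the value at $\mathbf1+tv$ is $\mathbf1\cdot H_z\mathbf1+2t$, so $M_z=+\infty$. This proves \eqref{eq-gamma}.

Next, put $f_z=g(\cdot,z)-\frac1{\sigma m(B)}$. Write any $\varphi\in\R^{V(G)}$ as $\varphi=\varphi_0+h$ with $\varphi_0|_B=0$ and $h\in\HH$. Since $z\in Z$, the value $h(z)$ is the average of $h$ over $B$. Hence
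$$\varphi\cdot Hf_z=\E_G(\varphi,g(\cdot,z))+\frac{\langle h,1\rangle_B}{m(B)}=\varphi_0(z)+h(z)=\varphi(z),$$
which means that $Hf_z=\delta_z$.

It follows that $X=\R^A$ and that the matrix of $-\sigma\Gamma$ is \eqref{eq-matrix}. By \eqref{eq-index}, $N_{\wt G}(\sigma)-N_G(\sigma)$ is the number of negative eigenvalues of \eqref{eq-matrix}. This completes the proof.
\end{proof}

\section{Some applications on trees}\label{sec-app}
In this section, $G\subset\wt G$ are nontrivial combinatorial trees, so that the assumptions of Theorem \ref{thm-YY} hold and $\T$ can be identified with $B$. For an edge $e$ of a tooth, let $b_e$ be the number of leaves of $\wt G$ that $e$ separates from $G$. We write $\St(l_1,\cdots,l_r)$ for the star with arms of lengths $l_1,\cdots,l_r$.

\begin{thm}\label{thm-tree}
The inequalities \eqref{eq-main} and \eqref{eq-main-k} hold with
$$\nu=0,\qquad\wt m_x=\rho_x=|\wt B_x|,\qquad\tau_x=\frac1{|\wt B_x|}\sum_{e\in E(\wt G_x)}b_e^2.$$
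In particular, for $i=2,3,\cdots,n$,
\begin{equation}\label{eq-tree}
\frac1{\sigma_i(\wt G)}\geq\frac{\min_{x\in B}|\wt B_x|}{\sigma_i(G)}+\min_{x\in B}\tau_x.
\end{equation}
\end{thm}
\begin{proof}
Summing the equation for $\psi_x$ over the vertices beyond $e$ shows that $\psi_x$ increases by $b_e$ along $e$. So $\wt m_x\tau_x=\E_{\wt G_x}(\psi_x)=\sum_eb_e^2$. Now apply Theorem \ref{thm-main} and Lemma \ref{lem-theta}.
\end{proof}

\begin{rem}
These bounds are attained with unit weights. If $G$ and $\wt G$ are concentric balls of radii $r$ and $r+1$ in the homogeneous tree of degree $d\geq3$, then \eqref{eq-tree} reads $1/\sigma_i(\wt G)\geq(d-1)/\sigma_i(G)+1$. This is an equality for $i=2,\cdots,n$ by the spectra computed in \cite[Lemma 5.4]{YY}. If $G=\St(1,\cdots,1)$ and $\wt G=\St(l_1,\cdots,l_r)$, then the first inequality of \eqref{eq-main-k} with $i=r$ is an equality for all $k$, by \cite[Lemma 5.2]{YY}.
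\end{rem}

On trees, the matrix condition of Theorem \ref{thm-all} becomes a single inequality.
\begin{thm}\label{thm-tree-rigid}
Let $\wt G\neq G$ and $\sigma=\sigma_n(G)$. Then $\sigma_i(\wt G)=\sigma_i(G)$ for $i=1,2,\cdots,n$ if and only if $Z$ consists of one vertex $z$, the only nontrivial tooth is $\wt G_z$, and
\begin{equation}\label{eq-tree-rigid}
\lambda_1(\wt G_z,\wt B_z,\{z\})\geq\sigma,\qquad\frac1{M_z}+\frac1n\geq\sigma R_z.
\end{equation}
Here $R_z=g(z,z)$ is the effective resistance in $G$ between $z$ and $B$.
\end{thm}
\begin{proof}
The set $A$ consists of the vertices with nontrivial teeth, so it is not empty. By Theorem \ref{thm-all}, it is enough to show that $|Z|\leq1$. Suppose that $z$ and $z'$ are distinct vertices in $Z$. Choose a leaf $x$ of $G$ that $z$ separates from $z'$, and let $h\in\HH$ be equal to $\delta_x$ on $B$. Then $h(z)=h(z')=1/n$. But $h$ vanishes at all leaves of $G$ in the branch at $z$ containing $z'$, so the strong maximum principle gives $h(z')<h(z)$. This is a contradiction.
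\end{proof}

\begin{exa}\label{exa-star}
Let $G=\St(l,\cdots,l,l+rd)$ have $r\geq3$ arms, where $l,d\geq1$. By \cite[Lemma 5.2]{YY}, $\sigma_r(G)=1/l$ and $Z=\{z\}$, where $z$ lies on the long arm at distance $d$ from the center. The two branches at $z$ have resistances $d+\frac l{r-1}$ and $l+(r-1)d$, so
$$R_z=\frac{l+(r-1)d}{r}.$$
Let $\wt G$ be obtained by attaching a path of length $p\geq1$ at $z$. The first condition in \eqref{eq-tree-rigid}, which is the necessary condition of \cite{YY}, says that $p\leq l$. In this range,
$$M_z=\sup_{t\in\R}\Big(t^2-\frac lp(t-1)^2\Big)=\frac l{l-p}.$$
Hence the first $r$ Steklov eigenvalues of $\wt G$ and $G$ agree if and only if
$$p\leq l-\frac{(r-1)d}{r}.$$
In particular, they do not agree when $p=l$, although conditions (1) and (2) of Theorem \ref{thm-all} hold. This confirms the suspicion of Yu and Yu.
\end{exa}

\begin{thebibliography}{99}
\bibitem{AJLY} J. Ai, Y. Ji, X. Lian, K. Yang, \emph{Effect of edge-stretching on Steklov eigenvalues and sharp Steklov eigenvalue bounds on leaf--boundary trees.} arXiv:2603.26251.
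\bibitem{BCLS} G. Berkolaiko, G. Cox, Y. Latushkin, S. Sukhtaiev, \emph{The Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a symmetric operator.} arXiv:2311.06701.
\bibitem{BKKM} G. Berkolaiko, J. B. Kennedy, P. Kurasov, D. Mugnolo, \emph{Surgery principles for the spectral analysis of quantum graphs.} Trans. Amer. Math. Soc. 372 (2019), 5153--5197.
\bibitem{Ch} S. Chaiken, \emph{A combinatorial proof of the all minors matrix tree theorem.} SIAM J. Algebraic Discrete Methods 3 (1982), 319--329.
\bibitem{Go} G. H. Golub, \emph{Some modified matrix eigenvalue problems.} SIAM Rev. 15 (1973), 318--334.
\bibitem{HM} A. Hassannezhad, L. Miclo, \emph{Higher order Cheeger inequalities for Steklov eigenvalues.} Ann. Sci. \'Ec. Norm. Sup\'er. (4) 53 (2020), 43--88.
\bibitem{HH} Z. He, B. Hua, \emph{Steklov flows on trees and applications.} arXiv:2103.07696.
\bibitem{HHW} B. Hua, Y. Huang, Z. Wang, \emph{First eigenvalue estimates of Dirichlet-to-Neumann operators on graphs.} Calc. Var. Partial Differential Equations 56 (2017), Paper No. 178.
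\bibitem{Ma} J. H. Maddocks, \emph{Restricted quadratic forms and their applications to bifurcation and stability in constrained variational principles.} SIAM J. Math. Anal. 16 (1985), 47--68.
\bibitem{YY} C. Yu, Y. Yu, \emph{Monotonicity of Steklov eigenvalues on graphs and applications.} Calc. Var. Partial Differential Equations 63 (2024). Statements are numbered as in arXiv:2112.12885.
\bibitem{YY2} C. Yu, Y. Yu, \emph{Minimal Steklov eigenvalues on combinatorial graphs.} arXiv:2202.06576.
\end{thebibliography}
\end{document}
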